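\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\D{\mathscr{D}}

\title{On the discrepancy of Hamilton cycles: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, Csaba, Jing and Pluh\'ar proved that if the edges of an $n$-vertex graph of minimum degree at least $(3/4+c)n$ are labelled by $\pm1$, then the labels on some Hamilton cycle have a sum of absolute value at least $cn/32$. We derive this from two classical facts about unlabelled graphs by a single application of the pigeonhole principle. The argument gives the best possible bound for every order and every minimum degree above the threshold. We also give a short proof, with a better bound, of their theorem on graphs with many balanced vertices.
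\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Discrepancy theory asks how evenly a two-coloring of a ground set can split all members of a given family of subsets. Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS} raised this question for the copies of a spanning tree in a complete graph, and Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} took it up for other host graphs.

Given a labeling $f:E(G)\to\{-1,1\}$ and a subgraph $H$ of $G$, write $f(H)=\sum_{e\in E(H)}f(e)$, and call $|f(H)|$ the \emph{discrepancy} of $H$. With $\mathcal H$ denoting the family of Hamilton cycles of $G$, put
\[
\D(G,\mathcal H):=\min_f\max_{H\in\mathcal H}|f(H)|.
\]
By \cite[Theorem 1.1]{BCJP}, if $c>0$, $n$ is large and $G$ is an $n$-vertex graph with $\delta(G)\ge(3/4+c)n$, then $\D(G,\mathcal H)\ge cn/32$.

Several proofs are known, and the later ones work for any number of colors. The shortest we know of is due to Freschi, Hyde, Lada and Treglown \cite{FHLT}. They analyze colored triangles to find a configuration in which moving one vertex changes the weight of a cycle, collect many disjoint such configurations, and compare two Hamilton cycles built from them. Gishboliner, Krivelevich and Michaeli \cite{GKM} instead find a large monochromatic linear forest and extend it to a Hamilton cycle by a lemma of P\'osa \cite{Posa}. Along the same route, Behague, Chakraborti and Le\'on \cite{BCL} obtained the asymptotically optimal bound. In both papers the forest comes from the regularity lemma and a Ramsey-type theorem for matchings.

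We keep the plan of \cite{GKM}, and observe that for two colors the forest comes directly from Chv\'atal's degree condition \cite{Chvatal}. No regularity, auxiliary matching or analysis of colored configurations is needed, and the result is exact.

\begin{theorem}\label{thm:degree}
Every graph $G$ with $n\ge3$ vertices and minimum degree $\delta\ge3n/4$ satisfies
\[
\D(G,\mathcal H)\ge\min\{4\delta-3n,\ 2\lfloor 2n/3\rfloor-n\}.
\]
In particular, if $c>0$ and $\delta\ge(3/4+c)n$, then $\D(G,\mathcal H)\ge4cn/3$.
\end{theorem}

The standard examples (see \cite{BCJP,BCL}) show that the displayed bound is attained for all integers $n$ and $\delta$ with $3n/4\le\delta<n$. Delete from $K_n$ the edges inside a set $A$ of $n-\delta$ vertices. If the negative edges are those meeting $A$, then every Hamilton cycle has label sum $4\delta-3n$. If instead they are those meeting a fixed set of $\lfloor n/3\rfloor$ vertices, then no Hamilton cycle has more than $\lfloor2n/3\rfloor$ edges of either sign.

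A second theorem of \cite{BCJP} trades minimum degree for a condition on the labeling. Call a vertex \emph{$\nu$-balanced} if it meets at least $\nu n$ edges of each sign. Under the assumptions below, \cite[Theorem 1.2]{BCJP} gives discrepancy $\nu^2n/500$. As $\nu<1$, the following bound is stronger.

\begin{theorem}\label{thm:balanced}
Let $\nu>0$, $c\ge8\nu$ and $d\ge4\nu$. If an $n$-vertex graph $G$ with $\delta(G)\ge(1/2+c)n$ is labelled so that at least $(3/4+d)n$ of its vertices are $\nu$-balanced, then some Hamilton cycle of $G$ has discrepancy at least $\nu n/5$.
\end{theorem}

Here we do move vertices, as in \cite{BCJP,FHLT}. The closest argument is the stability proof of Chen, Rong and Xu \cite{CRX}, from which we take the step of deleting a maximal family of disjoint switching configurations. The classification of vertex types carried out in \cite{BCJP,CRX} is replaced by the single identity \eqref{eq:weights}.

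\subsection*{Remark} Lemmas \ref{lem:posa} and \ref{lem:chvatal} and their proofs are classical. We include the proofs so that the paper relies on no outside result. The idea of intersecting one set of low-degree vertices for each color has been used for monochromatic matchings, for instance by Scott and White \cite{SW}. Writing a labeling without switches as a sum of vertex weights is also a known device; see \cite{WW} for its use in complete graphs.

\subsection*{Notation} A \emph{linear forest} is a union of vertex-disjoint paths. We write $N(v)$ for the neighborhood of $v$ and $d(v)$ for its degree. The numbers of positive and negative edges at $v$ are $d^+(v)$ and $d^-(v)$.

\subsection*{Structure of the paper} Theorem \ref{thm:degree} is proved in Section \ref{sec:ham}, and Theorem \ref{thm:balanced} in Section \ref{sec:bal}. The two proofs share only P\'osa's lemma.

\section{Discrepancy of Hamilton cycles}\label{sec:ham}

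Both of our lemmas use the same exchange. Let $n\ge3$, and view all graphs as spanning subgraphs of $K_n$. If $C=v_1\dots v_n$ is a Hamilton cycle of $K_n$ and $1\le i\le n-1$, then so is
\[
C_i:=v_1\dots v_i\,v_nv_{n-1}\dots v_{i+1}.
\]
It arises from $C$ by trading $v_1v_n$ and $v_iv_{i+1}$ for $v_1v_{i+1}$ and $v_iv_n$.

\begin{lemma}[P\'osa \cite{Posa}]\label{lem:posa}
In a graph $G$ on $n\ge3$ vertices, every linear forest $F$ with at most $2\delta(G)-n$ edges lies on a Hamilton cycle.
\end{lemma}

\begin{proof}
Among the Hamilton cycles of $K_n$ containing $F$, let $C=v_1\dots v_n$ have the most edges of $G$, and suppose that $v_1v_n\notin E(G)$. At least $d(v_1)+d(v_n)-(n-1)>|E(F)|$ indices $i$ satisfy $v_1v_{i+1},v_iv_n\in E(G)$. For one of them $v_iv_{i+1}\notin E(F)$, and then $C_i$ is a better choice than $C$.
\end{proof}

The next lemma is Chv\'atal's theorem \cite{Chvatal} for the graph obtained by adding $n-m$ vertices adjacent to everything.

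\begin{lemma}\label{lem:chvatal}
Let $1\le m<n$, and let $\Gamma$ be a graph on $n\ge3$ vertices that has no linear forest with $m$ edges. Then for some integer $j$ with $0\le j<m/2$,
\begin{enumerate}
\item[(i)] at most $m-j$ vertices have degree greater than $j$, and
\item[(ii)] at most $j$ vertices have degree at least $m-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding edges only raises degrees, so we may take $\Gamma$ to be edge-maximal. It is not complete, as $m<n$. Choose distinct nonadjacent vertices $x,y$ with $d(x)+d(y)$ maximum, say $j:=d(x)\le d(y)$.

No Hamilton cycle of $K_n$ contains $m$ edges of $\Gamma$, since these would form a linear forest. By edge-maximality, some Hamilton cycle $C=v_1\dots v_n$ of $K_n$ with $v_1=x$ and $v_n=y$ contains $m-1$ of them. Let $\chi$ be the indicator function of $E(\Gamma)$. Comparing $C_i$ with $C$ gives
\[
\chi(xv_{i+1})+\chi(v_iy)\le\chi(v_iv_{i+1})\qquad(1\le i\le n-1),
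\]
and summing gives $d(x)+d(y)\le m-1$. Thus $j<m/2$ and $d(y)<m-j$.

By the choice of $x$ and $y$, a vertex of degree greater than $d(x)$ lies in $N(y)\cup\{y\}$, and a vertex of degree greater than $d(y)$ lies in $N(x)$. These statements imply (i) and (ii), respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Fix a labeling and let $m=\min\{2\delta-n,\lfloor2n/3\rfloor\}$, so that $1\le m\le\delta<n$. Suppose that no linear forest has $m$ edges, all of the same sign. Lemma \ref{lem:chvatal} gives an integer $j$ for the graph of positive edges and an integer $k$ for the graph of negative edges. By symmetry, assume $j\le k$. By (i) for the first graph and (ii) for the second, at most
\[
(m-j)+k<3m/2\le n
\]
vertices satisfy $d^+(v)>j$ or $d^-(v)\ge m-k$. Some vertex $v$ satisfies neither, and then
\[
d(v)<j+(m-k)\le m\le\delta,
\]
a contradiction. So such a forest exists. By Lemma \ref{lem:posa} it lies on a Hamilton cycle, whose discrepancy is at least $2m-n$. This is the stated bound.

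Finally, if $(3/4+c)n\le\delta\le n-1$, then $4\delta-3n\ge4cn$ and $2\lfloor2n/3\rfloor-n\ge(n-4)/3\ge4cn/3$.
\end{proof}

\section{Discrepancies in graphs with many balanced vertices}\label{sec:bal}

For an edge $ab$ inside $N(v)$, define as in \cite{BCJP}
\[
g(v,ab):=f(va)+f(vb)-f(ab)\in\{-3,-1,1,3\}.
\]
This is the amount by which the label sum of a cycle through $ab$ grows when $v$ is inserted between $a$ and $b$. A \emph{switcher} consists of a vertex $v$ and two edges $ab,a'b'$ inside $N(v)$ with $g(v,ab)>g(v,a'b')$. The two edges may share an end, so a switcher has four or five vertices.

\begin{lemma}\label{lem:switch}
If a labelled $n$-vertex graph $G$ has $k\ge1$ vertex-disjoint switchers and $3k\le2\delta(G)-n$, then it has a Hamilton cycle of discrepancy at least $k$.
\end{lemma}

\begin{proof}
The edges $av,vb,a'b'$ of all the switchers form a linear forest with $3k$ edges, which lies on a Hamilton cycle $H$ by Lemma \ref{lem:posa}. In each switcher, move $v$ from between $a$ and $b$ to between $a'$ and $b'$. The resulting Hamilton cycle $H'$ has $f(H)-f(H')\ge2k$, so $f(H)\ge k$ or $f(H')\le-k$.
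\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Let $s=2\delta(G)-n\ge16\nu n$ and $k=\lceil\nu n/5\rceil$, and suppose that every Hamilton cycle has discrepancy less than $k$. We claim that $G$ does not have $k$ vertex-disjoint switchers. If $s\ge3$, this follows from Lemma \ref{lem:switch}, because $3k\le\max\{3,16\nu n\}\le s$. The case $s\le2$ arises only for $n\le1/(8\nu)$, and we check it at the end.

Let $X$ be the vertex set of a maximal family of vertex-disjoint switchers. Then $|X|\le5(k-1)<\nu n<s$. Hence $G':=G-X$ has minimum degree greater than $|V(G')|/2$, so it is connected and each of its edges lies in a triangle. Since $G'$ has no switcher, for each of its vertices $v$ the number $g(v,ab)$ is the same for all triangles $vab$ of $G'$. Call it $w(v)$. For an edge $uv$ of $G'$ and a triangle $uvz$ of $G'$, we get
\begin{equation}\label{eq:weights}
w(u)+w(v)=g(u,vz)+g(v,uz)=2f(uv)=\pm2.
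\end{equation}
So no edge of $G'$ joins a vertex with weight in $\{1,-3\}$ to one with weight in $\{-1,3\}$. As $G'$ is connected, after replacing $f$ by $-f$ if necessary, all weights lie in $\{1,-3\}$.

Let $U$ be the set of vertices of weight $-3$. By \eqref{eq:weights}, an edge of $G'$ is negative exactly when it meets $U$. A vertex of $U$ therefore meets at most $|X|<\nu n$ positive edges of $G$ and is not $\nu$-balanced. It follows that
\[
|U\cup X|<(1/4-d)n+\nu n\le(1/4-3\nu)n.
\]
Take any Hamilton cycle $H$ of $G$; one exists by Lemma \ref{lem:posa}. Every negative edge meets $U\cup X$, so $f(H)\ge n-4|U\cup X|>12\nu n$. Since $f(H)$ is an integer, $f(H)\ge k$, a contradiction.

\medskip
\noindent\emph{The claim for small $n$.} Let $s\le2$. Then $k=1$, so all Hamilton cycles of $G$ have label sum $0$. In particular $n$ is even and $\delta(G)=n/2+1$. Fix a vertex $v$, and call the edges inside $N(v)$ \emph{good}. We must show that $g(v,e)$ is the same for all good edges $e$.

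If a good edge $e$ lies on a Hamilton cycle $C$ of $G-v$, then inserting $v$ shows that $g(v,e)=-f(C)$. Such cycles exist by Lemma \ref{lem:posa}, as $2\delta(G-v)-(n-1)\ge1$. Fix one, $C$. It has at least $2d(v)-(n-1)\ge3$ good edges, and we mark three of them. It suffices to put each good edge $xy\notin E(C)$ on a Hamilton cycle of $G-v$ together with a marked edge.

The four edges of $C$ at $x$ and $y$ are distinct. So we can orient $C$ in such a way that at most one of $xx^+,yy^+$ is marked, where $x^+,y^+$ are the successors of $x,y$. Trade these two edges for $xy$ and $x^+y^+$. If $x^+y^+\notin E(G)$, apply once the exchange from the proof of Lemma \ref{lem:posa}, in $G-v$ with $F=\{xy\}$. We obtain a Hamilton cycle of $G-v$ through $xy$, and at most two marked edges have been lost.
\end{proof}

\end{document}
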